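\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\1{{\bf 1}}

\begin{document}

\title{A short proof of an addition theorem on polynomials of prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Settling a conjecture of Roth, Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} showed that in any finite coloring of the positive integers, almost every even number is a sum of two distinct integers of the same color. They asked whether such sums must occur among the values of a polynomial. Khalfalah and Szemer\'edi \cite{KS} gave the answer.

\begin{Thm}\label{KS}
Let $\psi\in\Z[x]$ be non-constant, with positive leading coefficient and at least one even value. Then every finite coloring of the positive integers has a color class containing distinct $x,y$ with $x+y=\psi(z)$ for some integer $z$.
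\end{Thm}

Bergelson, Pan and Rodr\'iguez-Mart\'in \cite{BPR} recently found an ergodic proof of this theorem, together with analogues for Hardy field functions. In another direction, Li and Pan \cite{LP} showed that $z$ can be tied to a prime. Write
$$
\Lambda_{b,W}=\{z\in\Z:\ Wz+b\text{ is prime}\}.
$$
The purpose of this note is to give a short proof of their main result.

\begin{Thm}[Li and Pan]\label{main}
Let $m,b_0,W_0$ be positive integers with $b_0\leq W_0$ and $(b_0,W_0)=1$, and let $\psi\in\Z[x]$ be non-constant with positive leading coefficient. If $W_0$ is even, assume that $\psi(0)$ or $\psi(1)$ is even. If $W_0$ is odd, assume that $\psi(b_0-1)$ is even. Then every $m$-coloring of the positive integers has a color class containing distinct $x,y$ with $x+y=\psi(z)$ for some $z\in\Lambda_{b_0,W_0}$.
\end{Thm}

Constant polynomials, for which the conclusion fails, are tacitly excluded in \cite{LP} as well. That paper also contains a companion theorem on colorings of the primes, which we do not discuss.

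The proof in \cite{LP} rests on three estimates for polynomial exponential sums over primes: an asymptotic formula on the major arcs, a bound of Vinogradov's type on the minor arcs, and a restriction estimate. These are combined with Green's smoothing by Bohr sets \cite{Green} and a sumset inequality. We need none of these five ingredients. The only analytic results we quote are Weyl's inequality and the prime number theorem for one fixed progression. In particular, no exponential sum over primes occurs.

The idea is to use all the colors at once, rather than the largest color class. We show that the ``almost all'' theorem of \cite{ESS} remains true for any probability measure with small non-trivial Fourier coefficients (Lemma \ref{color}). It is then enough to find such a measure which, after a rescaling, puts a fixed proportion of its mass on the values $\psi(z)$ with $z\in\Lambda_{b_0,W_0}$. Selberg's sieve weight provides one.

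The individual devices are known. The substitution $z=b+Wh$, the factor $K$ and the weighting by a derivative are adapted from \cite{LP}. The use of Selberg's weight in place of the primes follows Ramar\'e and Ruzsa \cite{RR} and Green and Tao \cite{GT1}. The first half of the proof of Lemma \ref{color} is a counting form of the cube argument of \cite{ESS}. Its second half takes powers in the Fourier algebra, an idea from the proofs of the dense model theorem \cite{GT2,Gowers,RTTV}.

\section{Proof of Theorem \ref{main}}

Let $k=\deg\psi$, $e(t)=e^{2\pi it}$ and $\Z_N=\Z/N\Z$. We write $\E f$ for the mean value of a periodic function $f$ on $\Z$. By the Chinese remainder theorem, $\E(f_1f_2)=\E f_1\cdot\E f_2$ when $f_1$ and $f_2$ have coprime periods.

\begin{Lem}[{Weyl's inequality \cite[Lemma 2.4]{Vaughan}}]\label{weyl}
Let $f$ be a real polynomial of degree $k$ with leading coefficient $\theta$. If $(a,q)=1$ and $|\theta-a/q|\leq q^{-2}$, then for every $\epsilon>0$
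$$
\sum_{y=1}^Ye(f(y))\ll_{k,\epsilon}Y^{1+\epsilon}\big(q^{-1}+Y^{-1}+qY^{-k}\big)^{2^{1-k}}.
$$
\end{Lem}

For $k=1$ this follows from the usual bound for a geometric sum.

Let $w\geq2$ be an integer, to be chosen at the end, which exceeds both $W_0$ and the leading coefficient of $\psi$. Choose a positive integer $b$ such that $\psi(b)$ is even and $W_0b+b_0$ has no prime factor $p\leq w$. These conditions can be met modulo $2$ by the hypothesis on $\psi$, and modulo each odd $p$ because $(b_0,W_0)=1$. Taking $b$ large, we may also assume that all the integers $c_j$ in
$$
\psi(b+t)=c_0+c_1t+\cdots+c_kt^k
$$
are positive. Let $K$ be the largest divisor of $c_1$ with no prime factor above $w$, and put
$$
W=K\cdot w!,\qquad V=W_0W,\qquad \ell(h)=W_0(b+Wh)+b_0,
$$
$$
g(h)=\frac{\psi(b+Wh)-\psi(b)}{KW}=\sum_{j=1}^k\frac{c_jW^{j-1}}{K}h^j.
$$
The primes dividing $V$ are exactly those up to $w$, and $(\ell(0),V)=1$. The polynomial $g$ has positive integer coefficients, and its leading coefficient $s$ has no prime factor above $w$. Its linear coefficient is prime to $w!$, while the higher ones are divisible by $w!$. Thus $(g(x)-g(y))/(x-y)$ is prime to $w!$ for distinct integers $x,y$, and so
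\begin{equation}\label{perm}
g\text{ permutes the residues modulo every power of a prime }p\leq w.
\end{equation}

Let $M$ be a large odd integer, and set
$$
N=g(M),\qquad \tau=2^{-k-5},\qquad R=M^\tau.
$$
Then $N$ is odd. All asymptotic notation below refers to $M\to\infty$ with $w$ and $b$ fixed.

For a prime $p>w$, define
$$
\chi_p(h)=\frac{1-p\,\1_{p\mid\ell(h)}}{p-1}.
$$
Since $p\mid\ell(h)$ for exactly one class of $h$ modulo $p$, we have $\E\chi_p=0$ and $\E\chi_p^2=1/(p-1)$. Let $\D$ be the set of square-free $d\leq R$ prime to $V$, and put $\chi_d=\prod_{p\mid d}\chi_p$ for $d\in\D$. These functions are orthogonal, and $\E\chi_d^2=1/\phi(d)$, where $\phi$ is Euler's function. Selberg's weight is
$$
\nu=\frac1G\bigg(\sum_{d\in\D}\chi_d\bigg)^2,\qquad\text{where}\quad G=\sum_{d\in\D}\frac1{\phi(d)}.
$$
By orthogonality, $\E\nu=1$. If $\ell(h)$ is a prime greater than $R$, then $\chi_d(h)=1/\phi(d)$ for all $d\in\D$, so
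\begin{equation}\label{large}
\nu(h)=G\geq\sum_{\substack{n\leq R\\(n,V)=1}}\frac1n\sim\frac{\phi(V)}V\,\tau\log M.
\end{equation}
The inequality holds because $1/\phi(d)$ is the sum of $1/n$ over all $n$ having the same prime factors as $d$. Finally, we may multiply out the products defining $\nu$. Since $(p+1)/(p-1)\leq p$, the coefficients arising from $\chi_d$ have absolute sum at most $d\leq R$. Hence
\begin{equation}\label{expand}
\nu(h)=\sum_{\substack{d\leq R^2\\(d,V)=1}}\lambda_d\1_{d\mid\ell(h)}\qquad\text{with}\quad\sum_d|\lambda_d|\leq R^4.
\end{equation}

\begin{Lem}\label{local}
Let $\sigma(a/q)=\E\big(\nu\cdot e(ag/q)\big)$. If $q>1$ and $(a,q)=1$, then
$$
|\sigma(a/q)|\leq C_kw^{-2^{-k}},
$$
where $C_k$ depends only on $k$.
\end{Lem}

\begin{proof}
Pick a prime $p\mid q$, and write $a/q=a_1/p^j+a_2/q_2$ with $j\geq1$ and $p\nmid a_1q_2$. Put $\gamma=\E\,e(a_1g/p^j)$. For any $f\geq0$ with period prime to $p$,
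\begin{equation}\label{factor}
\big|\E\big(f\cdot e(ag/q)\big)\big|=\big|\gamma\,\E\big(f\cdot e(a_2g/q_2)\big)\big|\leq|\gamma|\,\E f.
\end{equation}
If $p\leq w$, we may take $f=\nu$, and $\gamma=0$ by \eqref{perm}.

Now let $p>w$, so that $p\nmid a_1s$. If $k=1$, then $\gamma=0$. If $k\geq2$, Lemma \ref{weyl} with length and denominator $p^j$ gives $\gamma\ll_kp^{-2^{-k}}$. Let $\nu_0$ and $\nu_1$ be obtained from $\nu$ by replacing $\chi_p$ throughout with the constants $1/(p-1)$ and $-1$ respectively. They are non-negative, they have periods prime to $p$, and
$$
\nu=\nu_0\1_{p\nmid\ell}+\nu_1\1_{p\mid\ell}.
$$
From $(1-1/p)\E\nu_0\leq\E\nu=1$ we get $\E\nu_0\leq2$. In the sum defining $\nu_1$, the terms indexed by $d$ and $pd$ cancel whenever $pd\in\D$. What remains is a subsum of $\sum_{d\in\D}\chi_d$, so $\E\nu_1\leq1$ by orthogonality. Therefore $\E|\nu-\nu_0|\leq3/p$, and \eqref{factor} with $f=\nu_0$ gives $|\sigma(a/q)|\leq2|\gamma|+3/p$.
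\end{proof}

Define
$$
S(\alpha)=\frac1N\sum_{h=1}^Mg'(h)\nu(h)e(\alpha g(h)).
$$

\begin{Lem}\label{uniform}
We have $S(0)=1+o(1)$, and uniformly for integers $0<\xi<N$,
$$
|S(\xi/N)|\leq C_kw^{-2^{-k}}+o(1).
$$
\end{Lem}

\begin{proof}
First suppose that
\begin{equation}\label{major}
\alpha=a/q+\beta,\qquad(a,q)=1,\quad1\leq q\leq M^{1/4},\quad|\beta|\leq M^{1/4-k}.
\end{equation}
The function $\1_{d\mid\ell}\cdot e(ag/q)$ has period $dq$, so \eqref{expand} gives
$$
\sum_{1\leq h\leq X}\nu(h)e(ag(h)/q)=\sigma(a/q)X+O(R^6q)\qquad(X\geq0).
$$
On $[0,M]$, the maximum modulus and total variation of $g'(t)e(\beta g(t))$ are both at most $g'(M)(1+2\pi|\beta|N)\ll NM^{-3/4}$. Partial summation and the substitution $y=g(t)$ yield
$$
S(\alpha)=\frac{\sigma(a/q)}N\int_0^Ne(\beta y)\,dy+O(R^6M^{-1/2}),
$$
where the error is $o(1)$. In particular $S(0)=1+o(1)$. Now let $\alpha=\xi/N$ with $0<\xi<N$. If $q=1$, then $\beta N$ is a non-zero integer and the integral vanishes. If $q>1$, we apply Lemma \ref{local}.

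Next suppose that $\alpha$ has no representation \eqref{major}. Let $d\leq R^2$ and $X\leq M$. The sum of $e(\alpha g(h))$ over those $1\leq h\leq X$ in a given class modulo $d$ is a Weyl sum of length $Y\leq M$ with leading coefficient $\alpha sd^k$. By Dirichlet's approximation theorem, there are coprime $a,q$ with
$$
1\leq q\leq M^{k-1/8},\qquad|q\alpha sd^k-a|\leq M^{1/8-k}.
$$
We must have $q>M^{1/8}$. Otherwise, since $sd^k\leq sM^{2k\tau}\leq M^{1/8}$ for large $M$, the fraction $a/(qsd^k)$ in lowest terms would give a representation \eqref{major}. The bound in Lemma \ref{weyl} increases with $Y$, because $k2^{1-k}\leq1$. So our Weyl sum is
$$
\ll M^{1+\tau}(M^{-1/8})^{2^{1-k}}=M^{1-7\tau}.
$$
By \eqref{expand}, it follows that $\sum_{1\leq h\leq X}\nu(h)e(\alpha g(h))\ll M^{1-3\tau}$ for all $X\leq M$. As $g'$ is monotone and $O(N/M)$ on $[0,M]$, partial summation gives $S(\alpha)\ll M^{-3\tau}$.
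\end{proof}

We now turn to colorings. Given a coloring of $\Z_N$, call $n\in\Z_N$ \emph{exceptional} if $2n$ is not a sum of two distinct elements of the same color. The next lemma is independent of the preceding construction.

\begin{Lem}\label{color}
For every $m\geq1$ and $0<\delta<1$ there is an $\eta>0$ such that the following holds for all sufficiently large odd $N$. Let $\mu$ be a probability measure on $\Z_N$ with
$$
\bigg|\sum_{n\in\Z_N}\mu(n)e(\xi n/N)\bigg|\leq\eta\qquad(0<\xi<N).
$$
Then for any $m$-coloring of $\Z_N$, the set of exceptional elements has $\mu$-measure at most $\delta$.
\end{Lem}

\begin{proof}
Let $X_1,\ldots,X_m$ be the color classes, and put
$$
r(n)=\frac1N\sum_{i=1}^m|\{(x,y)\in X_i^2:\ x+y=2n\}|.
$$
Then $0\leq r\leq1$, and $r(n)=1/N$ if $n$ is exceptional.

We first show that $r$ is rarely small. Let $\epsilon=m^{-2}(\delta/8)^{2^{m+1}}$, and let $\rho$ be the density of $T=\{n:\ r(n)\leq\epsilon\}$ in $\Z_N$. Choose $t,h_1,\ldots,h_{m+1}\in\Z_N$ independently and uniformly. Let $\rho_j$ be the probability that
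$$
t+\sum_{i\in I}h_i\in T\qquad\text{for all }I\subseteq\{1,\ldots,j\}.
$$
Given $h_1,\ldots,h_j$, the conditional probability of the $(j+1)$-st of these events is the square of that of the $j$-th, since $t$ and $t+h_{j+1}$ are independent and uniform. So $\rho_{j+1}\geq\rho_j^2$ by the Cauchy--Schwarz inequality, and hence $\rho_{m+1}\geq\rho^{2^{m+1}}$.

On the other hand, two of the $m+1$ elements $x_i=t+2h_i$ must have the same color, and $(x_i+x_j)/2=t+h_i+h_j$. For fixed $i<j$, the pair $(x_i,x_j)$ is uniform on $\Z_N^2$. The probability that it is monochromatic with midpoint in $T$ is therefore $N^{-1}\sum_{n\in T}r(n)\leq\epsilon$. Thus $\rho_{m+1}\leq\binom{m+1}2\epsilon\leq m^2\epsilon$, which gives $\rho\leq\delta/8$.

Now choose a positive integer $L=L(m,\delta)$ with $(1-\epsilon)^L\leq\delta/8$, and put $F=(1-r)^L$. The mean of $F$ on $\Z_N$ is at most $\rho+(1-\epsilon)^L\leq\delta/4$. Writing $f_i(\xi)=N^{-1}\sum_{x\in X_i}e(-\xi x/N)$, we have
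$$
r(n)=\sum_{i=1}^m\sum_{\xi\in\Z_N}f_i(\xi)^2e(2\xi n/N),\qquad
\sum_{i=1}^m\sum_{\xi\in\Z_N}|f_i(\xi)|^2=1,
$$
the latter by Parseval's identity. Multiplying out $(1-r)^L$, we see that the Fourier coefficients of $F$ have absolute sum at most $2^L$. The constant coefficient is the mean of $F$. So with $\eta=2^{-L}\delta/4$,
$$
\sum_{n\in\Z_N}\mu(n)F(n)\leq\frac\delta4+2^L\eta=\frac\delta2.
$$
Since $F\geq0$ everywhere, and $F=(1-1/N)^L\geq1/2$ at exceptional elements once $N\geq2L$, the lemma follows.
\end{proof}

We can now finish the proof. Let $\delta=2^{-k-1}\tau$, and let $\eta$ be given by Lemma \ref{color} for this $\delta$ and $2m$ colors. Fix $w$ so large that $C_kw^{-2^{-k}}<\eta$.

Identify $\Z_N$ with $\{1,\ldots,N\}$. Given an $m$-coloring of the positive integers, color $u\in\{1,\ldots,N\}$ by the pair consisting of the parity of $u$ and the color of the positive integer $(\psi(b)+KWu)/2$. Let $\mu$ be the probability measure supported on the distinct points $g(1),\ldots,g(M)$ and given by
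$$
\mu(g(h))=\frac{g'(h)\nu(h)}{NS(0)}.
$$
By Lemmas \ref{uniform} and \ref{color}, the exceptional elements have total $\mu$-measure at most $\delta$ when $M$ is large.

Let $H=\{M/2<h\leq M:\ \ell(h)\text{ is prime}\}$. The prime number theorem for progressions \cite[Chapter 20]{Davenport} says that a fixed reduced class modulo $V$ contains $(1+o(1))X/(\phi(V)\log X)$ primes up to $X$. Hence
$$
|H|\sim\frac V{\phi(V)}\cdot\frac M{2\log M}.
$$
For $h\in H$ we have $g'(h)\geq g'(M/2)\sim k2^{1-k}N/M$, and \eqref{large} applies. Therefore, for large $M$,
$$
\mu(g(H))\geq\frac{|H|\,g'(M/2)\,G}{NS(0)}\geq k2^{-k}\tau+o(1)>\delta.
$$

So $g(h)$ is not exceptional for some $h\in H$. That is, there are distinct $u,v\in\{1,\ldots,N\}$ of the same color with $u+v\equiv2g(h)\pmod N$. Both sides are even and lie in $[2,2N]$, and $N$ is odd, so $u+v=2g(h)$ in $\Z$. The positive integers
$$
x=\frac{\psi(b)+KWu}2,\qquad y=\frac{\psi(b)+KWv}2
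$$
are distinct and have the same color in the original coloring, and
$$
x+y=\psi(b)+KWg(h)=\psi(b+Wh).
$$
Since $\ell(h)$ is prime, $z=b+Wh$ lies in $\Lambda_{b_0,W_0}$.\qed

\begin{thebibliography}{99}

\bibitem{BPR} V. Bergelson, H. Pan and S. Rodr\'iguez-Mart\'in, \emph{An ergodic approach to equations of the form $x+y=\lfloor\alpha(n)\rfloor$}, arXiv:2609.20727.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Grad. Texts in Math. 74, Springer, New York, 2000.

\bibitem{ESS} P. Erd\H os, A. S\'ark\"ozy and V. T. S\'os, \emph{On a conjecture of Roth and some related problems I}, in: Irregularities of Partitions, Algorithms Combin. 8, Springer, Berlin, 1989, 47--59.

\bibitem{Gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. 42 (2010), 573--606.

\bibitem{Green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.

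\bibitem{GT1} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux 18 (2006), 147--182.

\bibitem{GT2} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.

\bibitem{KS} A. Khalfalah and E. Szemer\'edi, \emph{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. 15 (2006), 213--227.

\bibitem{LP} H. Li and H. Pan, \emph{Two addition theorems on polynomials of prime variables}, arXiv:0710.5344.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{New proofs of the Green--Tao--Ziegler dense model theorem: an exposition}, arXiv:0806.0381.

\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Tracts in Math. 125, Cambridge Univ. Press, 1997.

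\end{thebibliography}

\end{document}
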